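\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\zz{{\mathbb{Z}}}
\def\del{{\partial}}
\def\ft{{\mathfrak{t}}}
\def\fs{{\mathfrak{s}}}
\def\spc{{\operatorname{Spin^c}}}
\def\sgn{{\operatorname{sgn}}}
\def\lk{{\operatorname{lk}}}
\def\fin{{\hfill $\square$}}

\begin{document}

\title[Definite surfaces and the Manolescu--Owens invariant]
{Definite spanning surfaces and the Manolescu--Owens invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Owens proved that their concordance invariant $\delta$ equals $-\sigma/2$ for
alternating knots. We give a short proof in which no Floer homology is computed. Half the boundary
class of any spanning surface is characteristic for the Gordon--Litherland form, and so a definite
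spanning surface gives an inequality between $\delta$ and $-\sigma/2$. The two checkerboard surfaces
of an alternating diagram give opposite inequalities.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MO}, Manolescu and Owens attached to each knot $K \subset S^3$ the concordance invariant
$$\delta(K) = 2d(\Sigma(K), \ft_0).$$
Here $d$ is the correction term of Ozsv\'ath and Szab\'o \cite{OS1}, $\Sigma(K)$ is the branched
double cover, and $\ft_0$ is its spin structure. We write $\sigma' = -\sigma/2$ for the rescaled
signature, so that the right-handed trefoil has $\sigma' = 1$. The purpose of this note is to give a
simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{MO}}]
\label{alt}
Every alternating knot $K$ satisfies $\delta(K) = \sigma'(K)$.
\end{theorem}

The original proof has two parts. It quotes the formula of \cite{OS2} for the correction terms of
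$\Sigma(K)$, which rests on an induction with the surgery exact triangle. It then solves the
maximization problem in that formula by an analysis of two graphs built from the diagram. Donald and
Owens \cite{DO} extended the theorem to nonsplit alternating links. Lisca and Owens \cite{LO} proved
it for quasi-alternating links, using the exact triangle, conjugation symmetry, and a study of spin
structures on the surgery cobordisms. Lin, Ruberman and Saveliev \cite{LRS} proved it whenever the
reduced monopole Floer homology of $\Sigma(K)$ vanishes, by a skein argument that also relies on an
exact triangle.

Our proof uses no exact triangle, induction or maximization, and we never need to know that
$\Sigma(K)$ is an $L$-space. The only facts required about $d$ are its inequality for definite
four-manifolds and its change of sign with the orientation, both valid for all rational homology
spheres. Call a spanning surface positive- or negative-definite if its Gordon--Litherland form is.
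We show:

\begin{theorem}
\label{def}
If a knot $K$ bounds a negative-definite spanning surface, then $\delta(K) \geq \sigma'(K)$.
If it bounds a positive-definite one, then $\delta(K) \leq \sigma'(K)$.
\end{theorem}

Theorem~\ref{alt} follows because an alternating knot bounds a surface of each kind. The observation
behind Theorem~\ref{def} is that every spanning surface comes with a characteristic class, namely
half the class of the knot itself, and that the square of this class is exactly the correction term
in the Gordon--Litherland signature formula.

Theorem~\ref{def} also applies to nonalternating knots. For instance, let $Wh(K)$ be the positively
clasped untwisted Whitehead double of $K$. We recover the first assertion of \cite[Theorem 1.5]{MO}
without a surgery description of the cover:

\begin{corollary}
\label{double}
The inequality $\delta(Wh(K)) \leq 0$ holds for all knots $K$.
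\end{corollary}

We do not reprove the assertions of that theorem which involve $\tau$, nor the computations for
small knots in \cite{MO}.

Several of the ideas here have precedents. The topological input is due to Gordon and Litherland
\cite{GL}, and is used in \cite{MO} as well. The emphasis on a pair of definite surfaces, and the
form in which we state the signature formula, come from Greene \cite{G2}. He showed that only
alternating knots bound definite surfaces of both signs, so our argument does not replace those of
\cite{LO} and \cite{LRS} for other knots. Playing the two checkerboard lattices against each other
is also familiar: Greene \cite{G1} proved that their lattice-theoretic $d$-invariants are opposite,
and Aceto and Alfieri \cite{AA} used both definite fillings to obstruct concordance to alternating
knots. Finally, for a plumbing, the signature minus the square of the Wu class is the
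Neumann--Siebenmann invariant (up to normalization). Saveliev \cite{Sa} related it to the link
signature, and Stipsicz \cite{St} to $d$. Our class $w$ plays the role of the Wu class for an
arbitrary spanning surface. We have not seen Theorem~\ref{def}, or this proof of Theorem~\ref{alt},
elsewhere.

\section{General facts}

Here we state the two results on which the proof depends. All manifolds are smooth and compact, and
homology has integer coefficients unless we indicate otherwise.

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Theorem 9.6 and Proposition 4.2]{OS1}}]
\label{os}
Let $Y$ be an oriented rational homology three-sphere. If $X$ is a negative-definite four-manifold
with $\del X = Y$, then every $\spc$ structure $\fs$ on $X$ satisfies
$$c_1(\fs)^2 - \sgn(X) \leq 4d(Y, \fs|_Y).$$
Moreover, $d(-Y, \ft) = -d(Y, \ft)$ for every $\spc$ structure $\ft$ on $Y$.
\end{theorem}

We will take $Y = \Sigma(K)$. Since $H^2(\Sigma(K))$ has odd order, $\ft_0$ is the only $\spc$
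structure on $\Sigma(K)$ with $c_1 = 0$.

A \emph{spanning surface} for $K$ is a connected surface $F \subset S^3$, orientable or not, with
$\del F = K$. Given an oriented curve $\beta \subset F$, let $\hat\beta$ be the double cover of
$\beta$ obtained by pushing it off $F$ in both normal directions. The \emph{Gordon--Litherland form}
is the symmetric bilinear form on $H_1(F)$ defined by
$$G_F([\alpha], [\beta]) = \lk(\alpha, \hat\beta).$$
Push the interior of $F$ into $B^4$, and let $X_F$ be the double cover of $B^4$ branched over the
result. Its boundary is $\Sigma(K)$. As in \cite{GL}, $X_F$ is the union of two four-balls glued
along a thickening of $F$. Since $F$ is connected, $X_F$ is simply connected.

\begin{theorem}[Gordon--Litherland {\cite[Theorem 3 and Corollary 5]{GL}}]
\label{gl}
The intersection form on $H_2(X_F)$ is isomorphic to $(H_1(F), G_F)$, and
\begin{equation}
\label{sig}
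\sigma(K) = \sgn(G_F) - \tfrac14\, G_F([K],[K]).
\end{equation}
\end{theorem}

The last term is usually written $-\frac12 \lk(K,K')$, where $K'$ is a parallel copy of $K$ in $F$.
The two expressions agree because the double push-off of $K'$ consists of two curves parallel to
$K'$. Compare \cite[Theorem 2.1]{G2}.

\section{Definite surfaces}

We now prove Theorem~\ref{def}. Fix an orientation of $K$.

\begin{lemma}
\label{half}
For any spanning surface $F$ there is a class $w \in H_1(F)$ with $[K] = 2w$, and
$$G_F(x,w) \equiv G_F(x,x) \pmod 2 \quad \text{for all } x \in H_1(F).$$
\end{lemma}

\noindent {\bf Proof.} If $F$ is orientable, then $[K]=0$ and $G_F$ is the symmetrized Seifert form.
This form is even, so $w=0$ works.

Otherwise, $F$ is a disk in which $b \geq 1$ disjoint subdisks have been replaced by M\"obius bands.
The cores $a_1, \dots, a_b$ of these bands are a basis of $H_1(F)$. The curve $K$ is homologous to
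the sum of the boundaries of the bands, so after orienting the cores suitably we have $[K] = 2w$ with
$$w = a_1 + \dots + a_b.$$
The push-off $\hat a_j$ is a simple closed curve on a thin torus around $a_j$, running twice in the
longitudinal direction. Its class on the torus is primitive, so $\lk(a_j, \hat a_j)$ is odd. For
$i \neq j$, on the other hand, $\lk(a_i, \hat a_j) = 2\,\lk(a_i, a_j)$ is even. Thus the matrix of
$G_F$ is the identity modulo $2$. For $x = \sum x_i a_i$, both $G_F(x,w)$ and $G_F(x,x)$ are
therefore congruent to $\sum x_i$. \fin

\medskip

\noindent {\bf Proof of Theorem~\ref{def}.} Let $F$ be a spanning surface and put $X = X_F$. By
Theorem~\ref{gl} we may regard $w$ as a class in $H_2(X) \cong H^2(X, \del X)$. Let $c$ be its image
in $H^2(X)$. Since $H_1(X) = 0$, Lemma~\ref{half} says that $c$ reduces to $w_2(X)$ modulo $2$. Hence
$c = c_1(\fs)$ for some $\spc$ structure $\fs$. Since $c$ comes from a relative class, it vanishes on
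$\del X$, and so $\fs$ restricts to $\ft_0$. Substituting $[K] = 2w$ in (\ref{sig}), we get
\begin{equation}
\label{key}
c_1(\fs)^2 - \sgn(X) = G_F(w,w) - \sgn(G_F) = -\sigma(K) = 2\sigma'(K).
\end{equation}

If $F$ is negative-definite, then so is $X$, and Theorem~\ref{os} gives
$2\sigma'(K) \leq 2\delta(K)$. If $F$ is positive-definite, we apply Theorem~\ref{os} to $-X$
instead. This changes the signs of $c_1(\fs)^2$, $\sgn(X)$ and $d$, and gives
$-2\sigma'(K) \leq -2\delta(K)$. \fin

\section{Alternating knots}

To deduce Theorem~\ref{alt} we need only the following classical fact (see \cite[Theorem 1]{GL} or
\cite[Proposition 4.1]{G2}). We include a proof for completeness.

\begin{lemma}
\label{checker}
One checkerboard surface of an alternating knot diagram is positive-definite, and the other is
negative-definite.
\end{lemma}

\noindent {\bf Proof.} A checkerboard surface $F$ consists of the shaded regions of the diagram,
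which are disks, joined by a half-twisted band at each crossing $p$. Let $\eta(p) = \pm 1$ be the
sign that $p$ would have if both its strands were oriented in the same direction along the band.
Choose a direction on each band, and for $x \in H_1(F)$ let $x_p$ be the algebraic number of times
$x$ traverses the band at $p$. Since $F$ retracts onto a graph with one edge for each band, the
numbers $x_p$ determine $x$. We claim that
\begin{equation}
\label{squares}
G_F(x,x) = \sum_p \eta(p)\, x_p^2.
\end{equation}
Indeed, represent $x$ by two multicurves $\alpha$ and $\beta$ which are transverse in the disks and
run through the bands in disjoint parallel strands. Then $\lk(\alpha, \hat\beta)$ is half the signed
number of crossings between $\alpha$ and $\hat\beta$. An intersection point of $\alpha$ and $\beta$
produces two crossings of opposite signs. A strand of $\alpha$ and a strand of $\beta$ in the band at
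$p$ produce two crossings, both of sign $\eta(p)$ if the strands have the same direction, and both of
sign $-\eta(p)$ otherwise. Summing gives (\ref{squares}).

The sign $\eta(p)$ records whether the corners swept out by turning the overpass counterclockwise are
shaded or not. In an alternating diagram each edge is an overpass at one end and an underpass at the
other, so a region adjacent to the edge is swept at both ends or at neither. Hence $\eta$ is
constant. Exchanging the shaded and unshaded regions changes its sign, and the lemma follows from
(\ref{squares}). (A form of rank zero counts as definite of both signs.) \fin

\medskip

\noindent {\bf Proof of Theorem~\ref{alt}.} Apply Theorem~\ref{def} to the two surfaces of
Lemma~\ref{checker}. One gives $\delta(K) \geq \sigma'(K)$, and the other gives
$\delta(K) \leq \sigma'(K)$. \fin

\medskip

As in \cite[Theorem 1.1]{MO}, it follows that $\delta$ is a homomorphism from the smooth concordance
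group onto $\zz$. We recall the argument. For any $X$, the two sides of the inequality in
Theorem~\ref{os} are congruent modulo $8$ \cite[Theorem 1.2]{OS1}. Thus (\ref{key}) shows that
$\delta(K)$ is an integer congruent to $\sigma'(K)$ modulo $4$. It is additive because $d$ is
\cite[Theorem 4.3]{OS1}. If $K$ is slice, then $\Sigma(K)$ bounds a $\zz/2$-homology ball, which is
spin, and Theorem~\ref{os} applied with both orientations gives $\delta(K) = 0$. Finally, the
right-handed trefoil has $\delta = 1$ by Theorem~\ref{alt}.

\section{Whitehead doubles}

We end with an example in which just one of the two inequalities is available.

\medskip

\noindent {\bf Proof of Corollary~\ref{double}.} Take a diagram of $K$ with writhe zero, and thicken
it to an annulus with the blackboard framing. Cut across the annulus, and rejoin the two ends by two
half-twisted bands lying side by side, each with $\eta = +1$. The result is a spanning surface $F$
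for $Wh(K)$, in which the two bands form the clasp.

A class $x \in H_1(F)$ is determined by the numbers $x_1, x_2$ of times it traverses the two bands.
We count crossings as in the proof of (\ref{squares}). Each crossing of the diagram of $K$
contributes $\pm 2(x_1+x_2)^2$ according to its sign, and these terms cancel because the writhe is
zero. Hence $G_F(x,x) = x_1^2 + x_2^2$, so $F$ is positive-definite. The boundary of $F$ has
coordinates $\pm(2,-2)$, so (\ref{sig}) gives $\sigma(Wh(K)) = 2 - 2 = 0$. Theorem~\ref{def} now
yields $\delta(Wh(K)) \leq 0$. \fin

\medskip

When $K$ is the right-handed trefoil, $\delta(Wh(K)) = -4$ by \cite[Theorem 1.5]{MO}. Thus the
inequalities of Theorem~\ref{def} can be strict.

\end{document}
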